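\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\bpc}{\noindent {\em Proof of Claim~\theclaim. }}
\newcommand{\epc}{This proves Claim~\theclaim.\medskip}
\newcommand{\sm}{\setminus}
\newcommand{\seq}{\subseteq}

\begin{document}

\title{(Even hole, pyramid)-free graphs:\\ Rounding fractional colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A \emph{hole} is an induced cycle on four or more vertices. A
  \emph{pyramid} is obtained from $K_4$ by subdividing, at least once
  each, two or three of the edges incident to one vertex. We write
  $\chi$ for the chromatic number and $\chi_f$ for the fractional
  chromatic number.

  We prove that $\chi=\lceil\chi_f\rceil$ for every graph with no even
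  hole and no induced pyramid. Consequently, the stable set polytopes
  of these graphs have the integer decomposition property, and the
  graphs satisfy Reed's conjecture. We also prove that for every $k$,
  all $k$-colorings of such a graph are Kempe equivalent. Both results
  come from one coloring, built along minimal separators, to which
  every fractional coloring can be driven by Kempe changes.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and containment always refers to induced
subgraphs. A graph is \emph{$H$-free} when it does not contain $H$. A
\emph{hole} is an induced cycle on four or more vertices, and a
\emph{square} is a hole on four vertices.

A \emph{theta} is a subdivision of $K_{2,3}$. A \emph{prism} consists
of two disjoint triangles joined by three disjoint paths. An
\emph{even wheel} consists of a hole and a vertex with an even number,
at least four, of neighbors in it. Each of these three graphs contains
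an even hole. A \emph{pyramid} is obtained from $K_4$ by subdividing,
at least once each, two or three of the edges incident to one vertex.
Pyramids may occur in even-hole-free graphs.

Pilipczuk, Sintiari, Thomass\'e and Trotignon~\cite{PSTT} bounded the
treewidth of (even hole, pyramid)-free graphs that also exclude a
clique and a subdivided claw. If the subdivided claw is allowed, the
treewidth is unbounded, already for clique number~3~\cite{ST}. We
study the whole class of (even hole, pyramid)-free graphs, and ask
what determines their chromatic number. The clique number $\omega$
does so only approximately: odd holes have $\chi>\omega$, and all
even-hole-free graphs satisfy $\chi\le 2\omega-1$~\cite{CS}. We give
an exact answer.

\subsection*{Results}

The \emph{fractional chromatic number} $\chi_f(G)$ is the minimum of
$K/N$ such that each vertex can be given $N$ out of $K$ colors, with
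adjacent vertices receiving disjoint sets.

\begin{theorem}\label{th:round}
  Every (even hole, pyramid)-free graph $G$ satisfies
  $\chi(G)=\lceil\chi_f(G)\rceil$.
\end{theorem}

Since $\chi_f$ is the value of a linear program, this is a min-max
theorem: $G$ is not $k$-colorable if and only if its vertices can be
given non-negative weights, of total more than $k$, so that every
independent set has weight at most~1. Excluding only pyramids is not
enough, since the complete join of two holes of length~5 has $\chi=6$
and $\chi_f=5$.

A \emph{Kempe change} exchanges two colors on one component of the
subgraph that these colors induce. Two colorings are \emph{Kempe
equivalent} if a sequence of Kempe changes turns one into the other.

\begin{theorem}\label{th:kempe}
  For every $k$, all $k$-colorings of an (even hole, pyramid)-free
  graph are Kempe equivalent.
\end{theorem}

Our proofs use the absence of pyramids throughout. They do not cover
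all even-hole-free graphs.

\subsection*{Rounding and recoloring in some classes of graphs}

The closest earlier result is due to Maffray, Penev and Vu\v
skovi\'c~\cite{MPV}. It concerns \emph{rings}, which are cyclic
sequences of cliques with nested neighborhoods, and their formula for
the chromatic number gives $\chi=\lceil\chi_f\rceil$ for these graphs.
The same equality is known for proper circular-arc graphs~\cite{NK}
and for $t$-perfect claw-free graphs~\cite{Ben}.

Our class contains the odd rings, the chordal graphs, the (cap, even
hole)-free graphs of~\cite{CSHV}, and even-hole-free layered
wheels~\cite{ST}. Already for cap-free graphs, the inequalities that
describe the stable set polytope need arbitrarily large
coefficients~\cite{CGP}. So cliques and odd holes alone cannot certify
the value of $\chi_f$.

The clique number also gives a sufficient condition for Kempe
equivalence. Even-hole-free graphs are
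$(2\omega-2)$-degenerate~\cite{CS}, so their $k$-colorings are Kempe
equivalent when $k\ge 2\omega-1$~\cite{LVM}. Theorem~\ref{th:kempe}
goes down to $k=\chi$.

Our structural input consists of a theorem of Chudnovsky, Thomass\'e,
Trotignon and Vu\v skovi\'c~\cite{CTTV} and of lemmas
from~\cite{PSTT}. Using the parity of induced paths to justify a
greedy choice of color is an old idea for perfect graphs, see
Hertz~\cite{Hertz}. Our rule for choosing the color was suggested by
the greedy pseudoline arrangements of Pilaud and Pocchiola~\cite{PP}.

\subsection*{Consequences}

Replacing a vertex by a clique of twins creates neither an even hole
nor a pyramid. Hence both theorems hold with integer weights on the
vertices. In polyhedral terms, this reads as follows; the second
statement uses the criterion of Ohsugi and Tsuchiya~\cite{OT}.

\begin{corollary}
  Let $P$ be the stable set polytope of an (even hole, pyramid)-free
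  graph. Every integer point of $kP$ is a sum of $k$ integer points of
  $P$, and the toric ideal of $P$ is generated by quadratic binomials.
\end{corollary}

Reed conjectured that $\chi\le\lceil(\Delta+1+\omega)/2\rceil$ for all
graphs. Let $\omega(v)$ be the largest size of a clique containing
$v$. McDiarmid proved that $\chi_f\le\max_v (d(v)+1+\omega(v))/2$,
see~\cite{King}. So Theorem~\ref{th:round} gives the local form of the
conjecture for our class.

\begin{corollary}
  Every (even hole, pyramid)-free graph satisfies
  $\chi\le\max_v\lceil (d(v)+1+\omega(v))/2\rceil$.
\end{corollary}

The proof is constructive. In Section~\ref{sec:main} we deduce that
optimal weighted colorings can be found in polynomial time, with the
weights written in binary.

\subsection*{Open questions}

How large can $\chi-\chi_f$ be for even-hole-free graphs that contain
pyramids? Does Theorem~\ref{th:kempe} hold for them? What is the best
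bound on $\chi$ in terms of $\omega$ for (even hole, pyramid)-free
graphs? By Theorem~\ref{th:round}, the last question is now one about
fractional colorings.

\subsection*{Outline of the paper}

Section~\ref{sec:force} sets up the recoloring method.
Section~\ref{sec:sides} contains structural lemmas on minimal
separators. In Section~\ref{sec:gates} we show how to extend a
coloring from one separator to the next, and in Section~\ref{sec:main}
we prove the two theorems.

\subsection*{Notation}

All paths are induced. A path is \emph{even} or \emph{odd} according
to its number of edges, and it goes \emph{through} a set $A$ if its
interior is included in $A$. We identify induced subgraphs with their
vertex sets, and connected sets are non-empty. The set $N(A)$ consists
of the vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup
N(A)$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to
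each other if all (none) of the edges between them are present. We
often use that, in a square-free graph, the common neighbors of two
non-adjacent vertices form a clique.

\section{Kempe changes and forced colorings}\label{sec:force}

Fix a graph $G$ and integers $k,N\ge1$. We use $k$ \emph{colors} and
$kN$ \emph{shades}. A \emph{fold coloring} $\psi$ gives a set of $N$
shades to each vertex, with disjoint sets on adjacent vertices. A fold
coloring exists for some $N$ if and only if $\chi_f(G)\le k$.

Given two shades $\alpha,\beta$, a \emph{chain} is a component of the
subgraph induced by the vertices that have exactly one of them. A
\emph{swap} exchanges $\alpha$ and $\beta$ on a union of chains. The
result is again a fold coloring.

A \emph{coloring of $R\seq V(G)$} is a map $\gamma$ from $R$ to the
colors. We say that $\psi$ \emph{follows} $\gamma$ if the shades can
be partitioned into sets $L_1,\dots,L_k$ of size $N$ so that
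$\psi(v)=L_{\gamma(v)}$ for all $v\in R$. We call $\gamma$
\emph{feasible} if some fold coloring follows it. A feasible coloring
is proper.

Let $\gamma'$ be a coloring of $R'\supseteq R$ that extends $\gamma$.
We say that $\gamma$ \emph{forces} $\gamma'$ if there is a real
function $\Phi$ on fold colorings, the \emph{potential}, such that:
\begin{itemize}
\item $\Phi(\psi)$ depends only on the restriction of $\psi$ to $R'$;
\item whenever $\psi$ follows $\gamma$ but not $\gamma'$, some swap
  increases $\Phi$ and gives a fold coloring that follows $\gamma$.
\end{itemize}

\begin{lemma}\label{l:force}
  If $\gamma$ forces $\gamma'$, then every fold coloring that follows
  $\gamma$ can be turned by swaps into one that follows $\gamma'$. If
  in addition $\gamma'$ forces $\gamma''$, then $\gamma$ forces
  $\gamma''$.
\end{lemma}

\begin{proof}
  The first statement holds because there are finitely many fold
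  colorings. For the second, let $\Phi_1,\Phi_2$ be the two
  potentials. Take $\Phi_2$ plus a large constant on the fold
  colorings that follow $\gamma'$, and $\Phi_1$ on the others.
\end{proof}

We now describe how the color of a new vertex is chosen. Let $\gamma$
be a proper coloring of $R$, let $C$ be a set disjoint from $R$, and
let $x\notin R\cup C$. A \emph{route} is a path through $C$ from $x$
to a vertex of $R\sm N(x)$. A \emph{$c$-route} is a route that ends at
a vertex of color $c$, and in which no interior vertex except the last
has a neighbor of color $c$. It \emph{avoids} a color $d$ if no
interior vertex has a neighbor of color $d$.

Let $\Gamma$ be a non-empty set of colors that do not appear in
$N(x)$. A color $c\in\Gamma$ is \emph{safe in $\Gamma$} if, for every
other $d\in\Gamma$, no even $d$-route avoids $c$ and no odd $c$-route
avoids $d$.

\begin{lemma}\label{l:safe}
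  Some color is safe in $\Gamma$, provided that:
  \begin{enumerate}[label=(\alph*)]
  \item any two routes to the same vertex have the same parity;
  \item if $P,P'$ are routes to distinct vertices $z,z'$, where $z'$
    has no neighbor in the interior of $P$ and $z$ has none in the
    interior of $P'$, then $z,z'$ are adjacent and $P,P'$ have
    different parities.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $c\in\Gamma$ and consider two $c$-routes. Their ends are not
  adjacent, so by~(b) the end of one of them is adjacent to the last
  interior vertex of the other. By~(a), they have the same parity. So
  if a $c$-route exists, we may call $c$ even or odd accordingly.

  For $c,d\in\Gamma$, write $c\lhd d$ if some $c$-route avoids $d$.
  Let $V_c$ be the set of vertices of $C$ that can be reached from $x$
  using only vertices of $C$ with no neighbor of color $c$. Suppose
  that $c\lhd d$, with $c,d$ of the same parity. By~(b), $d\lhd c$
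  fails. So no vertex of $V_c$ has a neighbor of color $d$, and
  $V_c\seq V_d$. The inclusion is strict, as shown by the last
  interior vertex of a $c$-route that avoids $d$.

  Hence the following choice is safe. If $\Gamma$ has an even color,
  take one with $|V_c|$ minimum. Otherwise take a color $c$ with no
  $c$-route, if there is one. Otherwise all colors of $\Gamma$ are
  odd, and we take one with $|V_c|$ maximum.
\end{proof}

\section{Sides and their neighborhoods}\label{sec:sides}

From now on, $G$ is (even hole, pyramid)-free. A vertex $w$ outside a
hole $O$ is \emph{major} if its neighbors in $O$ do not fit in a
3-vertex path of $O$. These neighbors cut $O$ into paths called
\emph{sectors}. We need two known results.

\begin{theorem}[{\cite[Theorem 2.4]{CTTV}}]\label{th:wheel}
  If $w$ is major for a hole $O$ and $A$ is a component of $G\sm
  N[w]$, then $N(A)\cap O$ is included in the set of the two ends of a
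  sector.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.3]{PSTT}}]\label{l:nested}
  Let $u,v$ be non-adjacent vertices outside a hole $O$, each with at
  least three neighbors in $O$. Then one of the following holds.
  \begin{enumerate}[label=(\roman*)]
  \item $O$ is the union of two paths with the same ends, one
    containing $N(u)\cap O$ and the other $N(v)\cap O$, and $u,v$ have
    at most one common neighbor in $O$.
  \item There are consecutive vertices $h_1,h_2,h_3,h_4$ of $O$ with
    $N(u)\cap O=\{h_1,h_2,h_3\}$ and $N(v)\cap O=\{h_2,h_3,h_4\}$.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{l:attach}
  Let $O_1,O_2$ be disjoint subpaths of a hole $O$. Let $P=p\dots q$
  be a path disjoint from $O$, with $p\ne q$ and with interior
  anticomplete to $O$. Suppose that $N(p)\cap O$ and $N(q)\cap O$ are
  non-empty and included in $O_1$ and $O_2$ respectively. Then each of
  $p,q$ has a single neighbor in $O$, and these two neighbors are
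  adjacent.
\end{lemma}

\begin{proof}
  Call an end of $P$ \emph{wide} if it has two non-adjacent neighbors
  in $O$. If no end is wide and the conclusion fails, then $O\cup P$
  is a theta, a pyramid or a prism. So we may assume that $p$ is wide.
  Let $O'$ be the hole obtained from $O$ by putting $p$ in place of
  the vertices of $O_1$ that lie strictly between its two extreme
  neighbors. If $q$ is not wide, then $O'\cup P$ is a theta or a
  pyramid. If $q$ is wide and $P$ has length at least~2, then $O'\cup
  P$ contains a theta. Otherwise $q$ is wide and has one more neighbor
  in $O'$ than in $O$, so it forms a theta or an even wheel with one
  of them.
\end{proof}

\begin{lemma}\label{l:three}
  Let $A$ be a component of $G\sm N[s]$. If a hole $O$ of $G\sm s$ has
  at least three vertices in $N(A)$, then it has exactly three, they
  are consecutive, and the rest of $O$ lies in $A$.
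\end{lemma}

\begin{proof}
  By Theorem~\ref{th:wheel}, $s$ is not major. So its neighbors in $O$
  form a path $abc$. If the rest of $O$ were in another component of
  $G\sm N[s]$, there would be a theta from $a$ to $c$.
\end{proof}

A connected set $C$ is a \emph{side} if there is a connected set $C'$,
anticomplete to $C$, with $N(C)\seq N(C')$. In other words, $C$ is a
full component of a minimal separator. Given two non-adjacent vertices
of $N(C)$, all paths through $C$ that join them have the same parity,
since each forms a hole with a fixed path through $C'$. A component
$A$ of $G\sm N[s]$ is a side, with $C'=\{s\}$, and for $A$ all these
paths are odd.

We say that $y$ is \emph{between} $x$ and $z$ if $x$ and $z$ lie in
different components of $G\sm N[y]$.

\begin{lemma}\label{l:between}
  If $C$ is a side and $x,y,z\in N(C)$ are pairwise non-adjacent, then
  exactly one of them is between the other two.
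\end{lemma}

\begin{proof}
  Apply \cite[Lemmas 4.1 and 4.2]{PSTT} to the minimal separator
  $\{x,y,z\}$ of the graph induced by $C\cup C'\cup\{x,y,z\}$. They
  show that, up to renaming, there is a hole $O$ containing $x$ and
  $z$ such that $y$ has neighbors in the interiors of both paths of
  $O$ from $x$ to $z$. As there is no theta, $y$ has at least three
  neighbors in $O$, and so it is major. The vertices $x$ and $z$ lie
  inside different sectors, which have at least three ends in total.
  By Theorem~\ref{th:wheel}, $y$ is between $x$ and $z$. Also, $y$ has
  a neighbor in the path $O\sm N[z]$, so $z$ is not between $x$ and
  $y$. Similarly, $x$ is not between $y$ and $z$.
\end{proof}

The next lemma provides condition~(b) of Lemma~\ref{l:safe}.

\begin{lemma}\label{l:view}
  Let $C$ be a side and $x\in N(C)$. Let $z,z'\in N(C)$ be distinct
  vertices in the same component of $G\sm N[x]$. Let $P,P'$ be paths
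  through $C$ from $x$ to $z,z'$, where $z'$ has no neighbor in the
  interior of $P$ and $z$ has none in the interior of $P'$. Then
  $z,z'$ are adjacent and $P,P'$ have different parities.
\end{lemma}

\begin{proof}
  None of $x,z,z'$ is between the other two, so $z,z'$ are adjacent by
  Lemma~\ref{l:between}. Let $R=x\dots r$ be a shortest path with
  $R\sm x\seq C'$ such that $r$ has a neighbor in $\{z,z'\}$. If $r$
  is adjacent to $z$ only, then $P\cup R$ and $P'\cup R\cup\{z\}$ are
  holes, and the parities differ. The case of $z'$ only is symmetric.
  If $r$ is adjacent to both, then $z'$ has exactly the two neighbors
  $z,r$ in the hole $P\cup R$. The part of $P'$ from $z'$ to the first
  vertex with a neighbor in $P\sm z$ then contradicts
  Lemma~\ref{l:attach}.
\end{proof}

Our main structural lemma orders the neighbors of a vertex $s$ as seen
from one of them. Let $A$ be a component of $G\sm N[s]$ and let $e\in
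N(A)$. For $x\in N(A)\sm N[e]$, let $T_x$ be the component of $G\sm
N[x]$ that contains $e$. We write $x'\succ x$ when $x'$ has a neighbor
in $T_x$.

\begin{lemma}\label{l:order}
  Let $x,x'\in N(A)$ be distinct vertices in the same component of
  $G\sm N[e]$.
  \begin{enumerate}[label=(\roman*)]
  \item If they are non-adjacent, then $x\in T_{x'}$ or $x'\in T_x$.
  \item If $x'\succ x$, then $x\not\succ x'$ and $T_{x'}\subsetneq T_x$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  If $x'\succ x$ and $x\not\succ x'$, then $T_{x'}$ is disjoint from
  $N[x]$, so $T_{x'}\seq T_x$. The inclusion is strict because $x'$
  has a neighbor in $T_x$. If $x,x'$ are non-adjacent, then by
  Lemma~\ref{l:between} exactly one of $x\in T_{x'}$ and $x'\in T_x$
  holds, which proves the lemma in this case.

  It remains to rule out that $x,x'$ are adjacent, with $x\succ x'$
  and $x'\succ x$. In that case there are paths $Q=xq\dots e$ and
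  $Q'=x'q'\dots e$ with $Q\sm x\seq T_{x'}$ and $Q'\sm x'\seq T_x$.
  Their union contains a hole $O$ in which $q,x,x',q'$ are
  consecutive, and $s\notin O$. Let $z$ be the first vertex of $Q\sm
  x$ in $N(A)$, and let $P$ be the part of $Q$ from $x$ to $z$. The
  two claims below hold for every choice of $Q$ and $Q'$.

  \begin{claim}\label{c:two}
    $O\cap N(A)=\{x,x'\}$.
  \end{claim}

  \bpc Otherwise, by Lemma~\ref{l:three} and symmetry, we may assume
  that $q'\in N(A)$ and $q\in A$. Then $P$ goes through $A$, $z$ is
  anticomplete to $\{x,x'\}$, and $z,q'\in T_x$.

  We first show that $q'$ has a neighbor $w$ in the interior of $P$.
  Suppose not. If $q'$ is adjacent to $z$, then the hole
  $P\cup\{x',q'\}$ has four vertices in $N(A)$, contrary to
  Lemma~\ref{l:three}. If not, then the paths $P$ and $xx'q'$ and the
  set $T_x$ show that none of $x,z,q'$ is between the other two,
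  contrary to Lemma~\ref{l:between}.

  Take a shortest path $x'\dots y$, with all vertices except $x'$ in
  $A$, such that $y$ has a neighbor in $P\sm x$. Let $r$ be its last
  vertex adjacent to $x$. Apply Lemma~\ref{l:attach} to the hole
  $O_1=P\cup\{s\}$. It shows that either $r=y$, or $r\ne x'$ and $q$
  is the only neighbor of $y$ in $P$.

  Let $y^+$ be the neighbor of $y$ in $P$ closest to $z$. Let $P'$ be
  the path that goes from $x'$ to $y$, then to $y^+$, and then along
  $P$ to $z$. In the hole $P'\cup\{s\}$, both $x$ and $q'$ are
  adjacent to $s$ and $x'$, and $x$ has the neighbor $r$ in the
  interior of $P'$. By Lemma~\ref{l:nested}, $q'$ has no neighbor in
  the interior of $P'$. So $y$ is not adjacent to $q'$, and $w$ comes
  strictly before $y^+$ on $P$. In particular $y^+\ne q$, so $r=y$.

  Now $s,x,w,y^+$ appear in this order on $O_1$, and they are
  alternately adjacent to $q'$ and to $y$. As there is no theta, each
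  of $q',y$ has at least three neighbors in $O_1$. By
  Lemma~\ref{l:nested}, those of $q'$ form a 3-vertex path, which must
  be $szw$. Hence $y^+=z$, and $\{s,x,y,z\}$ is a square. \epc

  \begin{claim}\label{c:notA}
    $q\notin A$.
  \end{claim}

  \bpc Otherwise $O\sm\{x,x'\}\seq A$ by Claim~\ref{c:two}, so the
  neighbors of $s$ in $O$ are $x$ and $x'$. Go from $s$ to $z$, and
  then back along $P$ to the first vertex with a neighbor in
  $O\sm\{x,x'\}$. This path contradicts Lemma~\ref{l:attach}. \epc

  By the two claims, $O\sm\{x,x'\}$ and the interior of $P$ are
  disjoint from $N[A]$. So $z$ is anticomplete to $\{x,x'\}$, and $P$
  is even because paths from $x$ to $z$ through $A$ are odd. Take a
  shortest path $R=z\dots r$ with $R\sm z\seq A$ such that $r$ has a
  neighbor in $\{x,x'\}$.

  If $r$ is adjacent to $x$ only, then we could have chosen $Q$ with
  $q=r$, contrary to Claim~\ref{c:notA}. If $r$ is adjacent to $x'$
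  only, then $P\cup R\cup\{x'\}$ is an even hole. If $r$ is adjacent
  to both, go from $r$ along $R$, and then back along $P$ to the first
  vertex with a neighbor in $O\sm\{x,x'\}$. This path contradicts
  Lemma~\ref{l:attach}.
\end{proof}

\section{Gates}\label{sec:gates}

In this section we also assume that $G$ has no clique separator. Then
the neighborhood of a side $C$ is not a clique. Moreover, $G\sm N[C]$
is connected, because a second component would have two non-adjacent
neighbors and give a theta. We denote $V(G)\sm N[C]$ by $\bar C$. It
is a side, and $N(\bar C)=N(C)$.

Let $D\seq V(G)$, let $C\seq D$ be a side, and let $s,e\notin D$. Set
$X=N(C)\cap D$, and call the components of $D\sm(C\cup X)$
\emph{pockets}. The triple $(C,s,e)$ is a \emph{gate} of $D$ if $s$ is
anticomplete to $C$ and complete to $X$, and the following three
conditions hold. Here $A$ is the component of $G\sm N[s]$ that
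contains $C$, and $T_x$ and $\succ$ are defined from $e$ as above.
\begin{enumerate}[label=(G\arabic*)]
\item $e\in N(A)$, the set $X$ lies in one component of $G\sm N[e]$,
  and $N(D)\sm N(x)\seq T_x$ for all $x\in X$.
\item Every pocket is a side.
\item Let $H$ be a pocket, and let $x\in N(H)\cap X$ and $w\in
  N(H)\cap N(D)$ be non-adjacent. Then $w\in N(A)$, the set $N(H)\cap
  N(D)$ is a clique included in $N[s]$, and every path through $C$
  from $x$ to $N(D)\sm\{w\}$ contains a neighbor of $w$.
\end{enumerate}

\subsection*{Crossing a gate}

When $N(D)$ is colored, we would like to give safe colors to the
vertices of $X$ one by one. This is not always possible, because a
pocket may constrain them. Such a pocket is colored on its own first,
and its colors are then renamed to fit.

\begin{lemma}\label{l:cross}
  Let $(C,s,e)$ be a gate of $D$. Suppose that for every pocket $H$,
  the empty coloring forces a coloring $\gamma_H$ of $N[H]$. Then
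  every feasible coloring of a set that contains $N(D)$ and is
  disjoint from $D$ forces an extension to $X$ and to some of the
  pockets.
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  We proceed in rounds, using Lemma~\ref{l:force}. Let $\gamma$ be the
  current coloring and $R$ its domain. Set $F=X\cap R$ and $Q=N(D)\cup
  F$. Each pocket is either included in $R$ together with its
  neighborhood, or disjoint from $R$. In the second case it is
  \emph{pending}. We maintain two properties, which are trivial when
  $F=\emptyset$.
  \begin{enumerate}[label=(I\arabic*)]
  \item $x\not\succ f$ for all $x\in X\sm F$ and $f\in F$.
  \item If $H$ is pending, then each vertex of $N(H)\cap F$ is
    adjacent to all other vertices of $N(H)\cap Q$.
  \end{enumerate}
  By (G1), (I1) and Lemma~\ref{l:order}(i),
  \begin{equation}\label{e:far}
    Q\sm N(x)\seq T_x\quad\text{for all }x\in X\sm F.
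  \end{equation}

  \begin{claim}\label{c:clique}
    Let $H$ be pending, and let $x\in N(H)\sm Q$ and $w\in N(H)\cap Q$
    be non-adjacent. Then $w\in N(A)$, the set $N(H)\cap Q$ is a
    clique, and $N[A]\cap H=\emptyset$.
  \end{claim}

  \bpc The set $N(H)\cap N(D)$ is a clique included in $N[s]$. This
  follows from (G3) if $x$ has a non-neighbor in it. Otherwise $w\in
  F$, and by (I2) this set and $s$ consist of common neighbors of $x$
  and $w$. By (I2), $N(H)\cap Q$ is a clique. Since $N(H)\seq N[s]$,
  the set $A$ is anticomplete to $H$. Finally $w\in N(A)$, by (G3) or
  because $w\in X$. \epc

  Suppose that $F\ne X$, and choose $x_0\in X\sm F$ with $|T_{x_0}|$
  minimum. By Lemma~\ref{l:order}, no $x\in X\sm F$ satisfies $x\succ
  x_0$. We define the set $B$ to be colored in this round, and a
  provisional coloring $\delta$ of it.

  \medskip\noindent\textbf{Case 1:} for some pending pocket $H$, the
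  set $N(H)$ contains $x_0$ and a non-neighbor $w_0\in Q$ of $x_0$. We
  set $B=N[H]$ and $\delta=\gamma_H$.

  \smallskip\noindent\textbf{Case 2:} there is no such pocket. We set
  $B=\{x_0\}$ and give $x_0$ any color in $\delta$.\medskip

  Let $Y=B\cap(X\sm F)$ and $W=B\cap Q$. The set $W$ is a clique, by
  Claim~\ref{c:clique}. In Case~1 we have $w_0\in T_{x_0}$, so $w_0$
  has no neighbor in $X\sm F$. Hence, for $x\in X\sm(F\cup Y)$, we
  have $H\cup\{w_0\}\seq T_x$, and so $y\succ x$ for all $y\in Y$.
  Thus in both cases,
  \begin{equation}\label{e:outer}
    x\not\succ y\quad\text{for all }x\in X\sm(F\cup Y)\text{ and }y\in Y.
  \end{equation}

  A \emph{link} is a path from $Y$ to $R$ with interior disjoint from
  $B\cup R$. Its interior lies in $D$, and it ends in $Q$.

  \begin{claim}\label{c:link}
    Every link goes through $C$.
  \end{claim}

  \bpc Let $P=y\dots z$ be a link of length at least~2. Then $z\in
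  T_y$ by~\eqref{e:far}. An interior vertex $x\in X$ would satisfy
  $x\succ y$, contrary to~\eqref{e:outer}. So if the claim fails, $P$
  goes through a pending pocket $H'$. This is impossible in Case~2. In
  Case~1 we have $H'\ne H$, and by Claim~\ref{c:clique}, $w_0,z\in
  N(A)$ and $A$ is anticomplete to $H\cup H'$.

  If $w_0\in N(H')$ or $z\in N(H)$, then paths through $H$, $H'$ and
  $A$ form a theta. Otherwise, let $P_0$ be a path through $H$ from
  $y$ to $w_0$. If $w_0$ is adjacent to $z$, then the hole $P\cup P_0$
  contradicts Lemma~\ref{l:three}. If not, then $P$, $P_0$ and $T_y$
  show that none of $y,w_0,z$ is between the other two, contrary to
  Lemma~\ref{l:between}. \epc

  Properties (I1) and (I2) will hold once $B$ is colored. For (I1),
  this is~\eqref{e:outer}. For (I2), let $H'$ be a pocket that remains
  pending. By Claim~\ref{c:link}, $N(H')\cap Y$ is complete to
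  $N(H')\cap Q$. Two non-adjacent vertices of $N(H')\cap Y$ would give
  a theta, with paths through $H$, $H'$ and $C$.

  \begin{claim}\label{c:one}
    In Case~1, for every fold coloring and every two shades, at most
    one chain meets both $B$ and $R$.
  \end{claim}

  \bpc Suppose that two chains do. At most one of them meets the
  clique $W$, and one that does not contains a link ending outside
  $B$. So one chain contains a link $P=y\dots z$ with $z\notin B$,
  and the other contains a link $y'\dots z'$ or a vertex $w\in W$.

  Two anticomplete links give $y\succ y'$ and $y'\succ y$
  by~\eqref{e:far}, contrary to Lemma~\ref{l:order}. So $P$ is
  anticomplete to a vertex $w\in W$. By Claim~\ref{c:link} and (G3),
  $w$ and $z$ are not both in $N(D)$. By (G1) and
  Lemma~\ref{l:order}(i), either $w\in F$ and $z\in T_w$, or $z\in F$
  and $w\in T_z$. In the first case $P\seq T_w$, so $y\succ w$. In the
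  second case $H\seq T_z$, so $y\succ z$. Both contradict (I1). \epc

  It remains to show that $\gamma$ forces a coloring of $R\cup B$. We
  do this in stages. Each stage has a potential that depends only on
  $R\cup B$, and its swaps preserve what the earlier stages achieved.
  The potentials are then combined as in Lemma~\ref{l:force}.

  The first stage reaches a fold coloring that follows both $\gamma$
  and $\delta$. In Case~2 there is nothing to do. In Case~1, suppose
  that $\psi$ follows $\gamma$ but not $\delta$. Take a swap that
  increases the potential of $\gamma_H$, and keep only its chains that
  meet $B$. If one of these meets $R$, add all chains that meet $R$.
  By Claim~\ref{c:one}, the effect on $B$ is unchanged, so the
  potential increases. On $R$, the two shades are exchanged everywhere
  or nowhere, so the result follows $\gamma$.

  Both $\gamma$ and $\delta$ are injective on the clique $W$. Rename
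  the colors of $\delta$ so that they agree on $W$, and set
  $I=\delta(W)$. Let $\gamma_I$ be the coloring equal to $\gamma$ on
  $R$ and to $\delta$ on $\delta^{-1}(I)$. A fold coloring that
  follows $\gamma$ and $\delta$ also follows $\gamma_I$. Each later
  stage adds one color to $I$, until $I=\delta(B)$.

  Choose $x\in B$ with $\delta(x)\notin I$. If possible, choose it in
  $Y$, and then with $|T_x|$ minimum. Let $\Gamma$ be the set of
  colors outside $I$ that $\gamma$ does not use on $N(x)$. Suppose
  that $\psi$ follows $\delta$, and follows $\gamma_I$ with partition
  $L_1,\dots,L_k$. Then every shade of $\psi(x)$ belongs to some $L_d$
  with $d\in\Gamma$. In particular $\Gamma\ne\emptyset$. If $x\in Y$,
  let $c$ be safe in $\Gamma$, with respect to $\gamma$ and $C$. It
  exists by~\eqref{e:far} and Lemmas~\ref{l:safe} and~\ref{l:view}. If
  $x\notin Y$, take any $c\in\Gamma$. Exchange the colors $c$ and
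  $\delta(x)$ in $\delta$, so that $\delta(x)=c$.

  The potential of this stage is the maximum of $|\psi(x)\cap L_c|$
  over the partitions with which $\psi$ follows $\gamma_I$. When it
  equals $N$, $\psi$ follows $\gamma_{I\cup\{c\}}$. Otherwise fix a
  partition attaining the maximum, and pick $\alpha\in L_c\sm\psi(x)$
  and $\beta\in\psi(x)\sm L_c$. Say $\beta\in L_d$, where
  $d\in\Gamma$. No vertex of $\delta^{-1}(I)$ has $\alpha$ or $\beta$.

  \begin{claim}\label{c:swap}
    No chain for $\alpha,\beta$ meets both $B$ and $R$.
  \end{claim}

  \bpc Such a chain avoids $W$, so it contains a link $y\dots z$. We
  have $\delta(y)\notin I$ and $\gamma(z)\in\{c,d\}$. Hence $x\in Y$,
  and $z\in T_x$ by~\eqref{e:far}. By the choice of $x$, $y\not\succ
  x$. So either $y=x$, or an interior vertex of the link is adjacent
  to $x$. By Claim~\ref{c:link}, the chain therefore contains a route
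  from $x$. Take a shortest one. The shades alternate along it,
  starting with $\beta$. So it is an even $d$-route that avoids $c$,
  or an odd $c$-route that avoids $d$. This contradicts the safety of
  $c$. \epc

  Now swap all chains for $\alpha,\beta$ that meet $B$. On $B$ this
  only renames two shades, so the result follows $\delta$. By
  Claim~\ref{c:swap}, nothing changes on the domain of $\gamma_I$. The
  potential increases, which completes the stage and the proof.
\end{proof}

\subsection*{Finding a gate}

Given a side $D$, call a vertex of $N(D)$ \emph{universal} if it is
adjacent to all other vertices of $N(D)$.

\begin{lemma}\label{l:far}
  Let $C\seq D$ be sides. Set $X=N(C)\cap D$ and $K=N(C)\sm D$, and
  let $Z$ be the set of non-universal vertices in $N(D)\sm K$. Suppose
  that $Z$ is complete to $X$, and that some $s\in Z$ has a
  non-neighbor $t\in K$. Then $(C,s,e)$ is a gate of $D$ for some $e$.
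\end{lemma}

\begin{proof}
  Let $e$ be the neighbor of $s$ on a path from $s$ to $t$ through
  $\bar D$. The part of this path after $e$ lies in $A$, so $e\in
  N(A)$. The connected set $C\cup X$ is anticomplete to $e$, and $\bar
  D\seq T_x$ for all $x\in X$. This proves (G1). For every pocket $H$,
  \begin{equation}\label{e:K}
    N(H)\cap K\text{ is a clique,}
  \end{equation}
  since otherwise paths through $H$, $C$ and $\bar D$ form a theta.

  Let us prove (G3). Let $H,x,w$ be as in its statement. We first show
  that every non-neighbor $w'\in N(H)\cap N(D)$ of $x$ is complete to
  $Z$. Since $w'\notin Z$, we may assume that $w'\in K$. Paths through
  $H$ and $C$ from $x$ to $w'$ form a hole. If $y\in Z$ is not
  adjacent to $w'$, take a path through $\bar D$ from $y$ to $w'$ and
  delete $w'$. What is left contradicts Lemma~\ref{l:attach}.

  In particular, $w$ is complete to $Z$. Together with~\eqref{e:K},
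  this shows that $w$ is adjacent to all other vertices of $N(H)\cap
  N(D)$. So if $w'\in N(H)\cap N(D)$ is adjacent to $x$ and $y\in Z$,
  then $w'$ and $y$ are common neighbors of $x$ and $w$. It follows
  that $N(H)\cap N(D)\seq N[y]$ for all $y\in Z$. By~\eqref{e:K}, this
  set is a clique, and it is included in $N[s]$. Also $w\in N(A)$,
  because $w$ is in $K$ or is adjacent to $t$.

  Suppose that a path $P$ through $C$ from $x$ to $z\in N(D)\sm\{w\}$
  contains no neighbor of $w$. Then $w,z\in K$ and $z\notin N(H)$. If
  $x$ is not adjacent to $z$, then $P$, $H$ and $\bar D$ show that
  none of $x,w,z$ is between the other two, contrary to
  Lemma~\ref{l:between}. If $x$ is adjacent to $z$, take three paths
  from $w$: one through $H$ to $x$, one through $\bar D$ to $z$, and
  one in $C$ to the first vertex with a neighbor in $\{x,z\}$. They
  form a theta or a pyramid. This proves (G3).

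  For (G2), let $H$ be a pocket. If $s\notin N(H)$, then $\bar
  D\cup\{s\}$ shows that $H$ is a side. If some $u\in K$ is not in
  $N(H)$, then $\bar D\cup\{u\}\cup C$ does. So suppose that
  $K\cup\{s\}\seq N(H)$. Since $s$ and $t$ are non-adjacent, (G3)
  shows that $N(H)\cap X$ is complete to $K$. A vertex $x\in X\sm
  N(H)$ would give a theta from $s$ to $t$, with paths through $\bar
  D$, $H$ and $C\cup\{x\}$. So $X$ is complete to $K\cup\{s\}$, and is
  therefore a clique. By~\eqref{e:K}, $N(C)=K\cup X$ is a clique, a
  contradiction.
\end{proof}

\begin{lemma}\label{l:start}
  Let $D$ be a side, and let $U$ be the set of vertices of $D$ that
  are complete to $N(D)$. Suppose that no component $H$ of $D\sm U$
  satisfies $N(D)\seq N(H)$. Then there is a clique $R$, with $U\seq
  R\seq U\cup N(D)$, such that $V(G)\sm R$ has a gate $(\bar D,s,e)$.
  Its pockets are the components of $D\sm U$.
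\end{lemma}

\begin{proof}
  Set $S=N(D)$. The set $U$ is a non-empty clique. Pick $s\in U$, so
  that $A=\bar D$ and $N(A)=S$. Pick a non-universal vertex $e_0\in
  S$, and let $X_0$ be a non-empty intersection of $S$ with a
  component of $G\sm N[e_0]$. In this paragraph and the next, $T_x$
  and $\succ$ are defined from $e_0$. Choose $e\in X_0$ with $|T_e|$
  maximum. By Lemma~\ref{l:order}, $e\not\succ x$ for all $x\in X_0$.

  Every $a\in S\sm N[e]$ lies in $T_e$. This is clear if $a\in
  N[e_0]$, and follows from Lemma~\ref{l:order}(i) if $a\in X_0$.
  Otherwise $e_0$ is between $a$ and $e$, and we use
  Lemma~\ref{l:between}. Next, $N(e)\cap S$ is a clique. Indeed, let
  $a,b$ be non-adjacent vertices in it. They lie in $X_0\cup N(e_0)$,
  and not both in $N(e_0)$ since there is no square. So, up to
  symmetry, $a\in X_0$ and $b\in T_a$. Then $e\succ a$, a
  contradiction.

  Set $R=U\cup(N[e]\cap S)$, so that $X=S\sm N[e]$. We have shown that
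  $R$ is a clique and that $X$ lies in one component of $G\sm N[e]$.
  For $x\in X$ we have $R\sm N(x)\seq N[e]\cap S$. Conditions (G1) and
  (G3) follow. Each pocket $H$ is anticomplete to some $u\in S$, and
  $\bar D\cup\{u\}$ shows that $H$ is a side.
\end{proof}

\section{Rounding the fractional colorings}\label{sec:main}

\begin{theorem}\label{th:main}
  Let $G$ be an (even hole, pyramid)-free graph with no clique
  separator, and suppose that $G$ has a fold coloring. For every side
  $D$:
  \begin{enumerate}[label=(\alph*)]
  \item the empty coloring forces a coloring of $N[D]$;
  \item every feasible coloring of a set that contains $N(D)$ and is
    disjoint from $D$ forces an extension to $D$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We use induction on $|D|$. Consider a gate all of whose pockets are
  smaller than $D$. By~(a) for the pockets, Lemma~\ref{l:cross}
  applies to it, and by~(b) we can then color the pockets that are
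  still pending. So we can force an extension to $X$ and all the
  pockets. We call this \emph{crossing} the gate.

  Let us prove~(a). Let $U$ be the set of vertices of $D$ that are
  complete to $N(D)$. If Lemma~\ref{l:start} applies, give distinct
  colors to the vertices of the clique $R$. Every fold coloring
  follows this coloring. Crossing the gate then colors $N[D]$.

  Otherwise, some component $M$ of $D\sm U$ satisfies $N(D)\seq N(M)$.
  No vertex of $M$ is complete to $N(D)$. Choose $C_1$ inclusion-wise
  maximal among the components of the graphs $M\sm N(x)$ for $x\in
  N(D)$. Set $X=N(D)\sm N(C_1)$, which is non-empty. For every $x\in
  X$, the set $C_1$ is a component of $M\sm N(x)$, by maximality. So
  $N(C_1)\sm N(D)$, which is included in $M\cup U$, is complete to
  $X$. In particular, $\bar D\cup\{x\}$ shows that $C_1$ is a side.
  Since $M$ is connected and $C_1\ne M$, there is a vertex $s\in
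  N(C_1)\cap M$. It has a non-neighbor $t\in N(D)$, and $t\notin X$.
  So Lemma~\ref{l:far} applies to the sides $\bar D\seq\bar C_1$, and
  gives a gate whose pockets lie in $D\sm N[C_1]$. We color $N[C_1]$
  by induction and cross the gate. This colors $N[D]$.

  Let us prove~(b). Suppose first that every non-universal vertex of
  $N(D)$ is complete to $D$. Since there is no square, $D$ is a clique
  complete to $N(D)$. Color its vertices one by one, giving to $x$ any
  color $c$ that is absent from $N(x)$. Such a color exists by
  feasibility. This is forced, with the maximum of $|\psi(x)\cap L_c|$
  as potential. Indeed, for $\alpha\in L_c\sm\psi(x)$ and
  $\beta\in\psi(x)\sm L_c$, the chain of $x$ consists of uncolored
  vertices of $D$.

  Otherwise, choose $C$ inclusion-wise maximal among the components of
  the graphs $D\sm N(s)$, for $s$ non-universal in $N(D)$. The set
  $\bar D\cup\{s\}$ shows that $C$ is a side. Define $X,K,Z$ as in
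  Lemma~\ref{l:far}, so that $s\in Z$. By maximality, $Z$ is complete
  to $X$. If $Z$ were also complete to $K$, then $s$ would have a
  non-neighbor in $Z$, and $N(C)=K\cup X$ would be a clique. So
  Lemma~\ref{l:far} gives a gate of $D$. We cross it, and color $C$ by
  induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:round} and~\ref{th:kempe}]
  Both statements are clear for complete graphs. Both are preserved
  when two graphs are glued along a clique. For the first, the
  chromatic number of the union is the larger of the two. For the
  second, this is a lemma of Las Vergnas and Meyniel~\cite{LVM}. So we
  may assume that $G$ is not complete and has no clique separator.

  Let $s$ be a vertex with a non-neighbor, and let $D$ be a component
  of $G\sm N[s]$. Suppose that $G$ has a fold coloring. By
  Theorem~\ref{th:main}(a) for $D$ and Theorem~\ref{th:main}(b) for
  $\bar D$, the empty coloring forces a coloring $\gamma$ of $V(G)$.

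  Take $k=\lceil\chi_f(G)\rceil$, and $N$ such that a fold coloring
  exists. By Lemma~\ref{l:force}, $\gamma$ is feasible, so it is a
  proper $k$-coloring. This proves Theorem~\ref{th:round}.

  Now take any $k\ge\chi(G)$ and $N=1$. By Lemma~\ref{l:force}, every
  $k$-coloring is Kempe equivalent to a coloring obtained from
  $\gamma$ by permuting the colors. Such a permutation can be carried
  out by Kempe changes. This proves Theorem~\ref{th:kempe}.
\end{proof}

\begin{corollary}
  Let $G$ be an (even hole, pyramid)-free graph, with non-negative
  integer weights $w(v)$ written in binary. One can find in polynomial
  time a smallest family of independent sets, given with
  multiplicities, that covers each vertex $v$ at least $w(v)$ times.
\end{corollary}

\begin{proof}
  The construction of $\gamma$ above depends on $G$ and $k$, but not
  on $N$. It only requires computing components and shortest paths.
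  The recursive calls made for a side are on disjoint proper subsets
  of it, so there are $O(n)$ calls, where $n=|V(G)|$. After
  decomposing along clique separators~\cite{Tarjan} and trying all
  values of $k$, this gives an optimal coloring in polynomial time.

  Independent sets of maximum weight can be found in polynomial time
  in our class~\cite{CTTV}. By~\cite{GLS}, we can therefore compute an
  optimal fractional cover of $w$ that uses at most $n$ independent
  sets, with coefficients $y_1,\dots,y_n$. Take the $i$th set $\lfloor
  y_i\rfloor$ times. Each vertex is left with a demand of at most $n$.
  Replace it by a clique of that size. By Theorem~\ref{th:round}, the
  resulting graph can be colored with $\lceil\sum_i(y_i-\lfloor
  y_i\rfloor)\rceil$ colors. In total we use $\lceil\sum_i y_i\rceil$
  sets, which is optimal.
\end{proof}

\end{document}
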